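# Operations on the relative K-theory of algebraic stacks: existence, uniqueness and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köck and Turner constructed λ-ring structures on the relative K-groups of a morphism of quasi-compact schemes. We show that these come from a λ-ring structure on the relative K-theory *space*, defined for every morphism of algebraic stacks and unique up to natural homotopy. More generally, we classify all natural operations on the absolute and relative K-theory spaces of stacks. They are given by compatible families of supersymmetric Laurent polynomials.

## 1. Introduction

Let $\Bbbk$ be $\mathbb Z$ or a field. Let $\mathsf{St}$ be the (2,1)-category of all algebraic stacks over $\Bbbk$ in a fixed universe, and let $\mathsf{Ar}$ be its category of arrows. We impose no finiteness, smoothness or resolution hypothesis.

Write $\mathcal P(X)$ for the exact category of vector bundles on $X$, and $K(X)$ for its K-theory space. For $f\colon X\to Y$ put
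$$K[f]=\operatorname{fib}(K(Y)\to K(X)),\qquad K_n[f]=\pi_nK[f].$$
This defines presheaves of spaces $K$ on $\mathsf{St}$ and $K^{\rm rel}$ on $\mathsf{Ar}$. We write $\operatorname{Map}$ for mapping spaces in the ∞-category of presheaves, with no sheafification or localization. We write $\operatorname{Nat}$ for natural transformations of set-valued presheaves.

### Previously known results

Köck and Turner [KT, Theorem 5.4] treat morphisms $f$ of quasi-compact schemes. They make each group $K_n[f]$ a non-unital λ-ring, compatibly with the long exact sequence, with zero products for $n\ge1$. They prove neither a statement about spaces nor a uniqueness statement. The other main results are as follows.

* For suitable schemes, operations on K-groups with supports and on relative K-groups go back to Soulé, Levine and Gillet–Soulé [So, Le, GS].
* Grayson [Gr89] constructed maps $\lambda^k$ of K-theory spaces. They satisfy the λ-ring identities on the absolute K-groups of schemes, also equivariantly [HKT, KZ]. Barwick–Glasman–Mathew–Nikolaus [BGMN] construct maps of K-theory spaces from arbitrary polynomial functors.
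* Joshua and Pelaez [JP] treat smooth stacks of finite type, using perfect complexes and allowing supports. They obtain pre-λ-rings, and λ-rings if the resolution property holds.
* Operations on $K_0$ lift uniquely to the K-theory space on smooth schemes (Riou [Ri]) and on suitable categories of divisorial schemes (Zanchetta [Za]). Joshua and Pelaez remark that this approach "does not seem to extend to any larger category than schemes" [JP, §1].

### New results

**Theorem A.**

1. In the homotopy category of presheaves, $K$ has a unique λ-ring structure inducing the usual one on $K_0$. Likewise, $K^{\rm rel}$ has a unique non-unital λ-ring structure for which the natural map $K[f]\to K(Y)$ is a homomorphism.
2. For every morphism $f$ of algebraic stacks, the groups $K_n[f]$, $n\ge0$, thus become non-unital λ-rings. All maps in the long exact sequence are λ-homomorphisms. For $n\ge1$, products vanish and the $\lambda^k$ are additive.
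3. In degree zero, uniqueness already holds for groups. These are the only products and operations $\lambda^k$ on $K_0[f]$ that are natural in $f\in\mathsf{Ar}$ and are preserved by $K_0[f]\to K_0(Y)$.
4. For morphisms of quasi-compact schemes and all $n\ge0$, this structure agrees with that of [KT], under the Grayson–Turner isomorphism recalled in §7.

Parts 1–3 follow from a classification of all operations. Fix $r\ge1$. An *alphabet of size* $a\in\mathbb N^r$ is an $r$-tuple of finite sets of variables whose cardinalities are the entries of $a$. Let $R_a$ be the ring of integral Laurent polynomials in such an alphabet that are symmetric in each of the $r$ sets. Write $xz$ for the union of alphabets $x$ and $z$.

For an abelian group $A$, let $J_r(A)$ be the group of families $\varphi=(\varphi_{a,b})\in\prod_{a,b}(R_a\otimes R_b\otimes A)$ satisfying
$$\varphi(xz;yz)=\varphi(x;y)$$
for all alphabets $x,y,z$. Each $\varphi_{a,b}$ is thus a supersymmetric Laurent polynomial (cf. [Se]).

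**Theorem B.**

1. For all $i\ge0$,
$$\pi_i\operatorname{Map}(K^r,K)\cong\operatorname{Nat}(K_0^r,K_i)\cong J_r(K_i(\Bbbk)).$$
2. Restriction to the arrows $\emptyset\to Y$ is an equivalence from $\operatorname{Map}((K^{\rm rel})^r,K^{\rm rel})$ to the space $\operatorname{Map}_*(K^r,K)$ of pointed maps.
3. There are bijections
$$\pi_0\operatorname{Map}((K^{\rm rel})^r,K^{\rm rel})\cong\operatorname{Nat}((K_0^{\rm rel})^r,K_0^{\rm rel})\cong\{\varphi\in J_r(\mathbb Z):\varphi_{0,0}=0\}.$$

For example, $\lambda^k$ corresponds to the coefficient of $t^k$ in $\prod(1+x_it)/\prod(1+y_jt)$. The determinant corresponds to $\prod x_i/\prod y_j$.

Part 1 extends the lifting principle of Riou and Zanchetta to stacks, by a different method. We use the Gillet–Grayson construction to resolve $K$ by classifying stacks. The resulting spectral sequence collapses because the jet schemes of the node $uv=0$ are complete intersections.

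In §8 we also obtain λ-rings for perfect complexes on arbitrary stacks. This removes the smoothness and resolution hypotheses in the existence theorem of [JP].

The uniqueness statements concern operations natural on stacks. We do not claim uniqueness for operations defined only on schemes.

## 2. The universal stacks

We use three standard results.

**(F1)** [GG, GSVW]. For an exact category $\mathcal M$, let $G_n\mathcal M$ be the groupoid of pairs of admissible filtrations
$$P_0\rightarrowtail\dots\rightarrowtail P_n,\qquad Q_0\rightarrowtail\dots\rightarrowtail Q_n,$$
together with a filtered isomorphism $P_n/P_0\cong Q_n/Q_0$. The $j$-th face omits the index $j$. Then $|G_\bullet\mathcal M|\simeq K\mathcal M$ naturally, and the vertex $(P,Q)$ represents $[P]-[Q]$.

**(F2)** [KW20]. K-theory of exact categories commutes with arbitrary products. Hence $K(\coprod X_\alpha)\simeq\prod K(X_\alpha)$.

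**(F3)** [Th, Theorems 3.1, 4.1 and §5]. Let a smooth affine $\Bbbk$-group $\Gamma$ act on a separated $\Bbbk$-scheme $U$ of finite type. The projective bundle formula holds for $K([U/\Gamma])$. If $U$ is smooth and affine, then $K([U/\Gamma])$ is also the K-theory of coherent sheaves, and pullback to a torsor under a vector bundle is an equivalence.

In §§2–5, "bundle" means an $r$-tuple of vector bundles, so ranks lie in $\mathbb N^r$. Accordingly, $GL_a$ denotes a product of $r$ general linear groups. Let $\mathcal V=\coprod_aBGL_a$ be the stack of bundles.

Put $G_n(X)=G_n(\mathcal P(X)^r)$, so that $K^r=|G_\bullet|$ and $G_0=\mathcal V^2$. Write $D_j=P_j/P_{j-1}\cong Q_j/Q_{j-1}$. Locally, an object of $G_n$ is determined up to isomorphism by the ranks $a,b,d_1,\dots,d_n$ of $P_0,Q_0,D_1,\dots,D_n$. Thus $G_n$ is the algebraic stack
$$G_n=\coprod_{a,b,d_1,\dots,d_n}BH_{a,b,d_1,\dots,d_n}.$$
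Here $H=H_{a,b,d_1,\dots,d_n}$ consists of pairs of invertible block upper triangular matrices, of types $(a,d_1,\dots,d_n)$ and $(b,d_1,\dots,d_n)$, whose lower right parts of type $(d_1,\dots,d_n)$ agree. Its block diagonal subgroup is
$$L=GL_a\times GL_b\times GL_{d_1}\times\dots\times GL_{d_n}.$$

A bundle of rank $a$ on $X$ defines a ring map $R_a\to K_0(X)$, sending elementary symmetric polynomials to exterior powers. Put $R_L=R_a\otimes R_b\otimes R_{d_1}\otimes\dots\otimes R_{d_n}$.

**Lemma 1.** The bundles $P_0,Q_0,D_1,\dots,D_n$ induce an isomorphism $R_L\otimes K_i(\Bbbk)\to K_i(BH)$.

*Proof.* Let $\mu\colon\mathbb G_m\to L$ be the central cocharacter of weight $0$ on the first two factors and weight $-j$ on $GL_{d_j}$. Conjugation by $\mu(t)$ on $H$ extends to $t=0$, where it becomes the projection $H\to L$.

Let $V=\bigoplus V_m$ be a representation of $H$, decomposed by $\mu$-weights. Conjugation multiplies the matrix block $V_m\to V_{m'}$ by $t^{m'-m}$. So this block vanishes if $m'<m$, and factors through $H\to L$ if $m'=m$.

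Hence the $V_{\ge m}$ form an exact functorial $H$-stable filtration, whose associated graded is the inflation of $V|_L$. Apply additivity to the representations with weights in $[-N,N]$, and let $N\to\infty$. It follows that restriction and inflation are inverse isomorphisms between $K_i(BH)$ and $K_i(BL)$.

The same argument applies to a Borel subgroup $L^+\subset L$ and its diagonal torus $T$. Thus
$$K_i(BL^+)\cong K_i(BT)=R_T\otimes K_i(\Bbbk),$$
where $R_T$ is the full Laurent polynomial ring.

Now $BL^+\to BL$ is an iterated projective bundle. By (F3), $K_i(BL^+)$ is a direct sum of copies of $K_i(BL)$, indexed by the monomials $\prod z_j^{\epsilon_j}$ with $0\le\epsilon_j<j$ in each set of variables. The same monomials form a basis of $R_T$ over $R_L$. So a direct sum of copies of the map $R_L\otimes K_i(\Bbbk)\to K_i(BL)$ is an isomorphism. Hence so is the map itself. ∎

By (F2), $K_i(G_n)=C^n(K_i(\Bbbk))$, where
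$$C^n(A)=\prod_{a,b,d_1,\dots,d_n}\bigl(R_a\otimes R_b\otimes R_{d_1}\otimes\dots\otimes R_{d_n}\otimes A\bigr).$$
Write its elements as $\varphi(x;y;z^1|\cdots|z^n)$. Since $\sum_k[\Lambda^kE]t^k$ is multiplicative in exact sequences, extensions of bundles correspond to unions of alphabets. The cosimplicial differential is therefore
$$\begin{aligned}(\delta\varphi)(x;y;z^1|\cdots|z^{n+1})={}&\varphi(xz^1;yz^1;z^2|\cdots|z^{n+1})\\&+\sum_{j=1}^n(-1)^j\varphi(x;y;z^1|\cdots|z^jz^{j+1}|\cdots|z^{n+1})\\&+(-1)^{n+1}\varphi(x;y;z^1|\cdots|z^n).\end{aligned}\tag{1}$$
In particular, $H^0(C^\bullet(A))=J_r(A)$.

## 3. The vanishing theorem

**Proposition 2.** For every abelian group $A$ and every $n>0$, we have $H^n(C^\bullet(A))=0$.

*Proof.* We use the normalized complex $N$, which is the product of the factors with all $d_j\ne0$.

*Step 1: a filtration.* Call
$$(p,q)=\Bigl(a+\sum d_j,\ b+\sum d_j\Bigr)$$
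the *size* of a factor. Call the sum of all entries of $p$ and $q$ its *total size*. The last term of (1) involves a factor of strictly smaller total size than the left-hand side. All other terms involve factors of the same size.

Hence the cochains vanishing in total sizes $<m$ form a subcomplex $F^m$, and $N=\varprojlim N/F^m$. The quotient $F^m/F^{m+1}$ is a finite sum of complexes $N_{p,q}\otimes A$. Here
$$N_{p,q}^n=\bigoplus R_a\otimes R_b\otimes R_{d_1}\otimes\dots\otimes R_{d_n},$$
summed over the indices of size $(p,q)$ with all $d_j\neq 0$. The differential is (1) without its last term.

It suffices to show that each $N_{p,q}\otimes A$ has cohomology only in degree zero. Indeed, the same then holds for $N/F^m$ by induction, and the maps $H^0(N/F^{m+1})\to H^0(N/F^m)$ are surjective. The Milnor exact sequence then gives the proposition.

*Step 2: reduction to polynomials.* Let $N^+_{p,q}\subset N_{p,q}$ be the subcomplex of ordinary polynomials. Multiplication by
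$$\Bigl(\prod x\Bigr)\Bigl(\prod y\Bigr)\prod_j\Bigl(\prod z^j\Bigr)^2$$
is a chain endomorphism of $N^+_{p,q}$, and inverting it gives $N_{p,q}$. So it suffices to treat $N^+_{p,q}\otimes A$.

Grading by polynomial degree splits $N^+_{p,q}$ into bounded complexes of finitely generated free abelian groups. We will show that each of them is homotopy equivalent to a free group in degree zero. It is enough to show that its dual, reduced modulo any prime, has homology only in degree zero.

*Step 3: the dual is a bar complex.* Put
$$S=\mathbb Z[u_{s,i},v_{s,i}],\qquad S'=\mathbb Z[w_{s,i}]\qquad(1\le s\le r,\ i\ge0).$$
Pair a monomial $u_{s,i_1}\cdots u_{s,i_l}$ with a symmetric polynomial in the $s$-th set $x_1,\dots,x_l$ of $x$-variables by extracting the coefficient of $x_1^{i_1}\cdots x_l^{i_l}$. Pair $v$ with $y$, and $w$ with $z$, in the same way. These monomials are dual to the monomial symmetric polynomials.

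Splitting an alphabet in two is dual to multiplication. The substitution $\varphi(x;y)\mapsto\varphi(xz;yz)$ is dual to the action of $S'$ on $S$ through
$$w_{s,m}\longmapsto\sum_{i+j=m}u_{s,i}v_{s,j}.\tag{2}$$
To see this, note that an exponent $m$ of a variable of $z$ arises as $i+j$, with $i$ coming from the first argument and $j$ from the second.

Thus the graded dual of $\bigoplus N^+_{p,q}$ is the normalized bar complex with terms $S\otimes(S'_+)^{\otimes n}$, where $S'_+$ is the augmentation ideal. Over a field $\kappa$, its homology is $\operatorname{Tor}^{S'_\kappa}_*(S_\kappa,\kappa)$. This is the Koszul homology of the elements (2).

*Step 4: the elements (2) form a regular sequence.* Fix $M$. The $r(M+1)$ elements (2) with $m\le M$ are homogeneous elements of $\kappa[u_{s,i},v_{s,i}:i\le M]$. Their zero set is given by
$$\Bigl(\sum_iu_{s,i}t^i\Bigr)\Bigl(\sum_jv_{s,j}t^j\Bigr)\equiv0\pmod{t^{M+1}}\qquad(1\le s\le r).$$
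For each $s$, this says that the two factors are divisible by $t^l$ and $t^{M+1-l}$ respectively, for some $0\le l\le M+1$. So the zero set is a finite union of linear subspaces of codimension $r(M+1)$.

Polynomial rings are Cohen–Macaulay, so these elements form a regular sequence. Adjoining the remaining variables and letting $M\to\infty$ shows that the Koszul homology vanishes in positive degrees. ∎

## 4. Operations on spaces

*Proof of Theorem B(1).* By (F1) and the Yoneda lemma,
$$\operatorname{Map}(K^r,K)\simeq\operatorname{Tot}K(G_\bullet).$$
This is the infinite loop space of the totalization of the corresponding K-theory spectra. The Bousfield–Kan spectral sequence of that cosimplicial spectrum has $E_2^{n,i}=H^n(C^\bullet(K_i(\Bbbk)))$. By Proposition 2 it is concentrated on the line $n=0$. It therefore collapses and converges completely, giving
$$\pi_i\operatorname{Map}(K^r,K)=\operatorname{eq}\bigl(K_i(G_0)\rightrightarrows K_i(G_1)\bigr)=J_r(K_i(\Bbbk)).$$
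The presheaf $K_0^r$ is the coequalizer of $\pi_0G_1\rightrightarrows\pi_0G_0$. By Yoneda again, the same equalizer is $\operatorname{Nat}(K_0^r,K_i)$. ∎

Evaluation at zero, $\operatorname{Map}(K^r,K)\to K(\Bbbk)$, is an infinite loop map split by the constant maps. Consequently
$$\pi_0\operatorname{Map}_*(K^r,K)=\{\varphi\in J_r(\mathbb Z):\varphi_{0,0}=0\}.\tag{3}$$
These are exactly the natural operations on $K_0$ that preserve zero.

*Proof of Theorem B(2).* Let $s,t\colon\mathsf{Ar}\to\mathsf{St}$ be the source and target functors. They have left adjoints $c(X)=\mathrm{id}_X$ and $e(Y)=(\emptyset\to Y)$, respectively. For any presheaf $\mathcal F$ on $\mathsf{Ar}$, it follows that
$$\operatorname{Map}(\mathcal F,K\circ t)\simeq\operatorname{Map}(\mathcal F\circ e,K),\qquad\operatorname{Map}(\mathcal F,K\circ s)\simeq\operatorname{Map}(\mathcal F\circ c,K).$$
For $\mathcal F=(K^{\rm rel})^r$ we have $\mathcal F\circ e=K^r$ and $\mathcal F\circ c=*$. Since $K^{\rm rel}=\operatorname{fib}(K\circ t\to K\circ s)$, we obtain
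$$\operatorname{Map}(\mathcal F,K^{\rm rel})\simeq\operatorname{fib}\bigl(\operatorname{Map}(K^r,K)\to\operatorname{Map}(*,K)\bigr)=\operatorname{Map}_*(K^r,K).\qquad∎$$

The inverse equivalence sends a pointed map $K^r\to K$ to the map it induces on homotopy fibres.

## 5. Operations on relative $K_0$

We prove Theorem B(3). Every natural operation $\theta\colon(K_0^{\rm rel})^r\to K_0^{\rm rel}$ satisfies $\theta(0)=0$. Indeed, every arrow maps to $\mathrm{id}_{\operatorname{Spec}\Bbbk}$, whose relative $K_0$ vanishes. By Theorem B(2) and (3), it therefore remains to prove the following.

**Proposition 3.** If $\theta$ vanishes on all arrows $\emptyset\to Y$, then $\theta=0$.

*Proof.* By naturality, $\theta$ takes values in
$$\ker(K_0[f]\to K_0(Y))=\operatorname{im}(\partial_f\colon K_1(X)\to K_0[f]).\tag{4}$$
An element of $K_0[f]^r$ is represented by a vertex $(P,Q)\in G_0(Y)$ and a finite zigzag of edges of $G_\bullet(X)$ from $0$ to $(f^*P,f^*Q)$. Call an edge *split* if both of its short exact sequences split.

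*Step 1: reduction to split edges.* Fix the length and orientations of the zigzag. Such zigzags are classified by a stack
$$Z=\operatorname{Spec}\Bbbk\times_{G_0}G_1\times_{G_0}\dots\times_{G_0}G_1,$$
with an endpoint map $Z\to G_0$. Our element is pulled back from the tautological element for this arrow.

By the description of $G_0$ and $G_1$ in §2, $Z$ is a disjoint union of stacks $[U/\Gamma]$. Here $U$ is a product of general linear groups, and $\Gamma$ is a product of groups $H_{a,b,d}$.

Let $Z'\to Z$ classify splittings of all the short exact sequences in the zigzag. This is a torsor under a vector bundle, so $K(Z)\simeq K(Z')$ by (F2) and (F3). Hence $K_0[Z\to G_0]\to K_0[Z'\to G_0]$ is bijective. It therefore suffices to treat zigzags of split edges.

*Step 2: reduction to one universal element.* Up to isomorphism, a split edge has the form $v\to v\oplus(D,D)$. Two consecutive split edges with the same orientation compose, through a 2-simplex, to a split edge. Two 2-simplices also give a homotopy between the zigzags
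$$v\oplus(D,D)\leftarrow v\to v\oplus(D',D')$$
and
$$v\oplus(D,D)\to v\oplus(D\oplus D',D\oplus D')\leftarrow v\oplus(D',D').$$
So we may assume that the zigzag is
$$0\to(f^*P\oplus E,\ f^*Q\oplus E)\leftarrow(f^*P,f^*Q).\tag{5}$$
Here $E$ is a bundle on $X$, the second edge is the standard one, and the first edge is given by an isomorphism $\alpha\colon f^*P\oplus E\cong f^*Q\oplus E$.

Let $W$ be the algebraic stack of quadruples $(P,Q,E,\alpha\colon P\oplus E\cong Q\oplus E)$. Let $g=(P,Q)\colon W\to\mathcal V^2$, and let $\xi\in K_0[g]^r$ be the element given by (5). It suffices to show that $\theta(\xi)=0$. By (4), $\theta(\xi)=\partial_g\gamma$ for some $\gamma\in K_1(W)$.

*Step 3: $\gamma$ is pulled back along $h=(P,Q,E)\colon W\to\mathcal V^3$.* Let $\Delta\colon\mathcal V\to\mathcal V^2$ be the diagonal. The tautological vertex over $\mathcal V^2$, together with the edge $0\to(P,P)$ over $\mathcal V$, defines $\eta\in K_0[\Delta]^r$. Since $\Delta^*$ is surjective on $K_1$, (4) gives $\theta(\eta)=0$.

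There is a morphism of arrows $h\to g$, given by $\mathrm{id}_W$ and the projection to $(P,Q)$. There is also a morphism $h\to\Delta$. On targets it is $(P,Q,E)\mapsto(P\oplus E,Q\oplus E)$, and $\alpha$ makes the square commute.

The pullbacks of $\xi$ and $\eta$ to $K_0[h]^r$ agree, because the second edge of (5) is defined over $\mathcal V^3$. Hence $\partial_h\gamma=0$, and so $\gamma\in h^*K_1(\mathcal V^3)$.

*Step 4: $\gamma$ is pulled back along $\pi=(Q,E)\colon W\to\mathcal V^2$.* On $W$ we have $[P]=[Q]$, so all exterior powers of $P$ and $Q$ have equal classes. By Lemma 1, the maps $(P,Q,E)$ and $(Q,Q,E)$ induce the same homomorphism on $K_1$ over each part of $W$ where the ranks are constant. By (F2), they induce the same homomorphism $K_1(\mathcal V^3)\to K_1(W)$. Thus $\gamma=\pi^*\gamma'$ for some $\gamma'\in K_1(\mathcal V^2)$.

*Step 5: conclusion.* The map $\sigma(Q,E)=(Q,Q,E,\mathrm{id})$ is a section of $\pi$. Together with $\Delta$, it defines a morphism of arrows from $\mathrm{pr}_1\colon\mathcal V^2\to\mathcal V$ to $g$.

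The pullback of (5) is homotopic to the edge $0\to(Q,Q)$, which is defined over the target $\mathcal V$. So $\xi$ pulls back to zero, and
$$\partial_{\mathrm{pr}_1}\gamma'=\partial_{\mathrm{pr}_1}\sigma^*\gamma=\theta(0)=0.$$
Therefore $\gamma'$ is pulled back along $\mathrm{pr}_1$, and $\gamma$ is pulled back along $Q\colon W\to\mathcal V$. This last map factors through $g$. Hence $\theta(\xi)=\partial_g\gamma=0$. ∎

## 6. The λ-ring structure

*Proof of Theorem A(1)–(3).* First, $K_0(X)$ is a λ-ring for every stack $X$. Indeed, any $r$-tuple of its elements is pulled back from $K_0(G_0)$. By Lemma 1 and (F2), that ring embeds, compatibly with the $\lambda^k$, in a product of character rings of tori. These are λ-rings.

By Theorem B(1), the operations $+$, $-$, $\cdot$ and $\lambda^k$ lift uniquely to $K$ up to homotopy. The constants are elements of $K_0(\Bbbk)$. Each λ-ring axiom equates two maps $K^r\to K$ that agree on $\pi_0$, so it holds up to natural homotopy. By uniqueness, addition and multiplication are the maps induced by $\oplus$ and $\otimes$.

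The operations of a non-unital λ-ring preserve zero. By (3) and Theorem B(2), they lift uniquely to $K^{\rm rel}$, and so do their identities. This proves part 1. Part 3 follows from Theorem B(3).

The operations on $K[f]$ are induced on fibres by pointed natural maps $K^r\to K$. They therefore commute with all maps in the long exact sequence. For $n\ge1$, a pointed map induces a group homomorphism on $\pi_n$. Hence the $\lambda^k$ are additive, and multiplication is a homomorphism $K_n[f]^2\to K_n[f]$. This gives $xy=x\cdot0+0\cdot y=0$ and proves part 2. ∎

Identities between maps of presheaves have consequences that do not follow formally from identities on the individual groups.

**Corollary 4.** For a pointed presheaf of spaces $\mathcal X$ on $\mathsf{St}$, put $\widetilde K(\mathcal X)=\pi_0\operatorname{Map}_*(\mathcal X,K)$.

1. The group $\widetilde K(\mathcal X)$ is naturally a non-unital λ-ring. This covers multirelative K-groups of cubes of stacks, and relative K-groups with coefficients $\mathbb Z/m$ in degrees $\ge2$.
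2. The Adams operations respect the products $\widetilde K(\mathcal X)\times\widetilde K(\mathcal X')\to\widetilde K(\mathcal X\wedge\mathcal X')$.
3. If $\Bbbk=\mathbb F_p$, then Frobenius pullback acts on $\widetilde K(\mathcal X)$, and in particular on every $K_n[f]$, as $\psi^p$.

*Proof.* Part 1 follows from (3). For part 2, the ring $\widetilde K(\mathcal X\wedge\mathcal X')$ embeds in $\widetilde K(\mathcal X\times\mathcal X')$ because $K$ is an infinite loop object, and $\psi^k$ is a ring endomorphism of the latter. For part 3, both pointed maps $K\to K$ correspond to $\sum x_i^p-\sum y_j^p$ under (3). ∎

## 7. Comparison with the operations of Köck and Turner

We prove Theorem A(4). We follow the strategy used in [KZ] for absolute K-groups, which is to carry Grayson's maps through each comparison equivalence. Since
$$xy=\lambda^2(x+y)-\lambda^2x-\lambda^2y,$$
it suffices to compare the operations $\lambda^k$. Fix $k\ge1$.

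### The combinatorial groups

As in [KT], $C\mathcal M$ and $B\mathcal M$ denote the categories of bounded complexes and bounded binary complexes in non-negative degrees. The restriction on degrees does not affect the K-theoretic results used below [KZ, Appendix A]. A superscript $q$ means "acyclic". The functors $\top,\bot\colon B\mathcal M\to C\mathcal M$ select one of the two differentials, and the diagonal $\Delta$ is their common section.

For an exact functor $F\colon\mathcal M\to\mathcal N$, the category $B[F]$ consists of triples $(M,N,u)$. Here $M=(\top M,\bot M)\in(C\mathcal M)^2$, $N\in B\mathcal N$, and $u$ is a pair of quasi-isomorphisms $F\top M\to\top N$ and $F\bot M\to\bot N$. The category $C[F]$ is its analogue for ordinary complexes.

Grayson's group $K_0^{\rm Gr}[F]$ [Gr16] is a quotient of $K_0B[F]$ in which diagonal objects vanish. So there is a surjection
$$\ker\bigl(\bot\colon K_0B[F]\to K_0C[F]\bigr)\longrightarrow K_0^{\rm Gr}[F].\tag{6}$$
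Köck and Turner define $\lambda^k$ on the target so that (6) preserves it [KT, Definition 3.3]. On the source, $\lambda^k$ comes from exterior powers of simplicial objects, through the Dold–Kan correspondence.

The group $K_n^{\rm Gr}[F]$ is the iterated kernel of the cube of groups $K_0^{\rm Gr}[E_1\cdots E_nF]$, where $E_j\in\{B^q,C^q\}$ and the maps are induced by $\bot$. It carries the restricted operations [KT, Definition 5.3].

### Naturality of Grayson's maps

Let $\mathcal O$ be a functor from a small category $I$ to commutative rings. Let $\mathcal P(I)$ be the category of $\mathcal O$-modules with finitely generated projective values. Exact sequences, tensor products and exterior powers are formed objectwise.

A *power category* is a full additive subcategory of some $\mathcal P(I)$ that is closed under extensions, summands, kernels of objectwise surjections, tensor products and positive exterior powers. A morphism of power categories is a restriction along a functor $I'\to I$ compatible with the diagrams of rings.

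Grayson's map [Gr89, §§7–8] (see also [KZ, §2]) is the pointed zigzag
$$|G\mathcal M|\cong|\mathrm{Sub}_kG\mathcal M|\longrightarrow|G^k\mathcal M|\xleftarrow{\ \simeq\ }|G\mathcal M|.$$
It induces the usual $\lambda^k$ on $K_0$. For a power category it is built objectwise, from tensor products and their images in exterior powers. It therefore commutes strictly with restriction functors.

Thus $K$ is a functor from power categories to the ∞-category $\mathcal S^\lambda_*$ of pointed spaces equipped with an endomorphism. Limits and colimits in $\mathcal S_*^\lambda$ are computed on underlying pointed spaces.

The category $\mathcal P(X)$ is a power category: it consists of the cartesian modules on the category of affine schemes over $X$. Pullback is a restriction functor, and 2-morphisms of stacks act by objectwise isomorphisms. So Grayson's maps form a pointed endomorphism of the presheaf $K$. By (3), **this endomorphism is the $\lambda^k$ of Theorem A**.

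The categories of complexes above are also power categories, as follows.

* Under Dold–Kan, complexes become modules on $I\times\mathbf\Delta^{\rm op}$.
* Let $\mathbf\Delta_0\subset\mathbf\Delta$ consist of the maps preserving $0$. These maps act on the simplicial object of a complex without involving its differential. They also determine the normalized graded object $\bigcap_{i\ge1}\ker d_i$ and the Dold–Kan decomposition. So binary complexes become modules on $I\times(\mathbf\Delta\sqcup_{\mathbf\Delta_0}\mathbf\Delta)^{\rm op}$.
* The category $q_mC\mathcal M$ of chains of $m$ quasi-isomorphisms uses $I\times\mathbf\Delta^{\rm op}\times[m]$.
* For a morphism $F$ of power categories, $C[F]$ and $B[F]$ use the mapping cylinders of the relevant functors between indexing categories.

The required closure properties hold, including for acyclic complexes. Boundedness is preserved by [KZ, Proposition 1.2]. Quasi-isomorphisms are detected objectwise. There they are simplicial homotopy equivalences, so tensor products and exterior powers preserve them. The other properties follow from the five lemma. All functors used below are restrictions.

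### The comparison

Put $K^q\mathcal M=|[m]\mapsto K(q_mC\mathcal M)|$. This is the K-theory of complexes with quasi-isomorphisms as weak equivalences. The Gillet–Waldhausen equivalence $K\mathcal M\simeq K^q\mathcal M$ is induced by constant simplicial objects, so it is an equivalence in $\mathcal S_*^\lambda$.

Let $F\colon\mathcal M\to\mathcal N$ be a morphism of power categories. The functor $\top u\colon B[F]\to q_1C\mathcal N$ makes the square
$$\begin{array}{ccc}KB[F]&\xrightarrow{\ \top M\ }&K^q\mathcal M\\ \downarrow&&\downarrow\\ KB\mathcal N&\xrightarrow{\ \top\ }&K^q\mathcal N\end{array}$$
commute in $\mathcal S_*^\lambda$.

Let $D(F)=\operatorname{fib}(\bot\colon KB[F]\to KC[F])$. The map $D(F)\to KB\mathcal N$ factors through $\operatorname{fib}(\bot\colon KB\mathcal N\to KC\mathcal N)$. This fibre is contractible, by additivity applied to the naive filtration [Gr12, proof of Theorem 4.3]. We obtain a natural map in $\mathcal S_*^\lambda$,
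$$\phi_F\colon D(F)\longrightarrow K[F]:=\operatorname{fib}(K\mathcal M\to K\mathcal N).$$
We identify it in two cases.

*(i) On components.* The group $\pi_0D(F)$ is the source of (6). It is generated by the classes of the vertices $(V,\Delta\bot V)$, for $V=(M,N,u)$.

The naive filtration gives a path from $0$ to $(N,\Delta\bot N)$. Under $\bot$, this path becomes a chain of diagonal edges, homotopic to the single diagonal edge. It thus supplies the required path in the contractible fibre.

Hence $\phi_F$ sends this generator to the vertex $(\top M,\bot M)$, equipped with the path given by the naive filtration of $(\top N,\bot N)$ followed by $u$. This is Turner's formula for a map $\Phi\colon K_0^{\rm Gr}[F]\to\pi_0K[F]$, which is an isomorphism by [Tu, Theorem 2.1]. Since (6) is surjective, $\Phi$ commutes with $\lambda^k$.

*(ii) For $F\colon0\to\mathcal N$.* Here $\phi_F$ is the composite
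$$\operatorname{fib}(KB^q\mathcal N\xrightarrow{\bot}KC^q\mathcal N)\to\Omega\operatorname{fib}(KqB\mathcal N\xrightarrow{\bot}KqC\mathcal N)\xrightarrow{\top}\Omega K\mathcal N,$$
where the prefix $q$ indicates quasi-isomorphisms as weak equivalences. Both maps are equivalences by [Gr12, §§4–5]; see [Tu, §2] for this formulation. So $\phi_F$ is a natural equivalence in $\mathcal S_*^\lambda$.

Let $T_n\mathcal M$ be the total fibre of the cube $K(E_1\cdots E_n\mathcal M)$. Iterating (ii) gives a natural equivalence $T_n\mathcal M\simeq\Omega^nK\mathcal M$ in $\mathcal S_*^\lambda$. The cubes are compatibly split by $\Delta$, so $\pi_0$ takes their total fibres to iterated kernels. Applying (i) at every vertex now gives the Grayson–Turner isomorphism
$$K_n^{\rm Gr}[F]\cong\pi_0\operatorname{fib}(T_n\mathcal M\to T_n\mathcal N)\cong\pi_nK[F],$$
and shows that it commutes with $\lambda^k$. Taking $F=f^*$ proves Theorem A(4). ∎

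## 8. Perfect complexes

Let $K^{\rm perf}(X)$ be the K-theory space of $\operatorname{Perf}(X)=\varprojlim_{\operatorname{Spec}R\to X}\operatorname{Perf}(R)$. The existence part of the next theorem is a short deduction from [BGMN], [HKT] and [KT]. The compatibility with $K$ uses Theorem B.

**Theorem C.** The presheaf $K^{\rm perf}$ on $\mathsf{St}$ is a λ-ring in the homotopy category, and $K\to K^{\rm perf}$ is a λ-homomorphism. Consequently, Theorem A(2) also holds for perfect complexes.

*Proof.* We use two results of [BGMN].

* Functors of degree $\le d$ from an additive category to a stable ∞-category extend uniquely to the stable envelope. More precisely, restriction is an equivalence of the ∞-categories of such functors [BGMN, §2].
* The K-theory space of idempotent complete stable ∞-categories is functorial in polynomial functors [BGMN, Theorem 1.1].

By the first result, a family of functors $\mathcal P(R)^r\to\operatorname{Perf}(R)$ of degree $\le d$, compatible with base change, extends uniquely to such a family on $\operatorname{Perf}(R)^r$. Taking limits extends it to stacks. By the second result, it induces a natural map $(K^{\rm perf})^r\to K^{\rm perf}$. This construction respects composition.

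Apply it to $\oplus$, $\otimes$ and the $\Lambda^k$. The usual isomorphisms of functors, including $\Lambda^k(P\oplus Q)\cong\bigoplus_i\Lambda^iP\otimes\Lambda^{k-i}Q$, make $K^{\rm perf}$ a pre-λ-ring with $\lambda^k(1)=0$ for $k>1$.

Let $\mathcal E_d$ be the stable ∞-category of the above families with $r=1$. Evaluation $\mathcal E_d\times\operatorname{Perf}(X)\to\operatorname{Perf}(X)$ is exact in the first variable and of degree $\le d$ in the second, so it is polynomial. It induces a map $K(\mathcal E_d)\times K^{\rm perf}\to K^{\rm perf}$, and hence a function
$$K_0(\mathcal E_d)\to\pi_0\operatorname{Map}(K^{\rm perf},K^{\rm perf}),\qquad[H]\mapsto K(H).$$
This function is additive, because every class is the class of an object and $K(H\oplus H')=K(H)+K(H')$.

By [HKT, Corollary 8.6], the composition identity
$$[\Lambda^k\circ\Lambda^l]=P_{k,l}([\Lambda^1],\dots,[\Lambda^{kl}])$$
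holds in the Grothendieck group of strict polynomial functors over $\mathbb Z$. Exact sequences of such functors give cofibre sequences in $\mathcal E_d$ for large $d$. So $K^{\rm perf}$ satisfies the composition axiom.

In any pre-λ-ring, the composition axiom implies the product axiom [KT, Proposition 4.1]. Applying this to the pre-λ-ring $\pi_0\operatorname{Map}((K^{\rm perf})^2,K^{\rm perf})$ shows that $K^{\rm perf}$ is a λ-ring.

The stacks $BH$ of §2 are smooth and have the resolution property, so $K(BH)\simeq K^{\rm perf}(BH)$. K-theory of stable ∞-categories also commutes with products [KW19]. Hence $K(G_n)\simeq K^{\rm perf}(G_n)$ for all $n$.

The proof of Theorem B(1) now shows that maps $K^r\to K^{\rm perf}$ are determined up to homotopy by their effect on $\pi_0$. The map $K_0\to K_0^{\rm perf}$ is a λ-homomorphism, as one checks on classes of vector bundles. Therefore so is $K\to K^{\rm perf}$. The last assertion follows as in §6. ∎
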